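# Multiscale Message-Passing Model with Size-Independent Accuracy for Structural Optimization of High Entropy Carbides

Claude

*Autonomous unpublished manuscript*

## Abstract

Graph neural networks predict the relaxed atomic positions of high-entropy carbides in small cells, but their accuracy in large cells has no guarantee. We settle this question for random rock-salt carbides with a stable, finite-range, anharmonic energy, without assuming weak disorder. The best mean-square error of any model with receptive radius $R$ is asymptotically $K/R$. The constant $K$ is given exactly by the elastic constants and the fluctuations of the cell stress, and global pooling or lattice nodes do not reduce it. For a size-mismatched carbide, networks on the usual neighbor graph therefore need depth of order $\varepsilon^{-2}$ to reach error $\varepsilon$. We construct an equivariant multiscale model that, given a sufficiently accurate local force block, reaches error $\varepsilon$ with $O(\log^2(1/\varepsilon))$ sparse layers in every supercell. No network of bounded degree can do so with fewer than order $\log(1/\varepsilon)$ layers. The results are theorems, and no numerical benchmark is reported.

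## I. Introduction

High-entropy carbides (HECs) contain several transition metals on the cation sublattice of rock salt [1]. The metals differ in size, so the atoms are displaced from their ideal sites. Finding these displacements with density functional theory (DFT) is expensive even for the small cells used in screening.

Machine learning offers a direct route from the ideal structure to the relaxed one. Mangalassery and Singh [2] trained an edge-aware graph attention network (EGAT) on 64-atom carbide cells and reported a mean absolute error of 0.09 Å and a root-mean-square error of 0.18 Å. Among general-purpose models, DeepRelax [3] has been followed by E³Relax-H² [4], which couples atoms to three lattice nodes, and by HotRelax [5], which passes tensor messages. The evidence for these models is empirical and does not bound their error as the cell grows.

The obstacle in large cells is elasticity. A misfitting atom produces a displacement that decays only as the inverse square of the distance, as is well known from harmonic and continuum theories of solid solutions [6,7]. Finite receptive fields are also a known source of lower bounds for graph networks [8]. The closest rigorous result is due to Lu and Otto [9], who bounded from below, with the optimal scaling, the error of any local algorithm for a linear scalar random medium. Optimal displacement (corrector) bounds are known for linear lattice equations [10], and for nonlinear systems whose randomness is controlled through derivatives in a continuous parameter [11]. Chemical species are discrete, and replacing one is a finite change.

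In this work, we determine the exact leading error of the best local model for an anharmonic multicomponent crystal, and we construct a model that removes this error at nearly minimal depth. The main technical step is a deterministic bound on the joint response to all single-atom substitutions (Lemma 1).

Several ingredients are established. Elastic and Laplacian preconditioners are used in geometry optimization [12]. Our multiscale layer is a dilated-convolution form [13] of the Bramble–Pasciak–Xu preconditioner [14], and nonlocal layers have been used in force fields [15]. The screening term follows Ref. [10]. Lemma 2 adapts an argument of Conlon, Giunti and Otto [16], and Lemma 4 uses the homogenization commutator of Duerinckx, Gloria and Otto [17]. To our knowledge, the exact error law, its persistence under global pooling, and the size-independent depth bound for atomic positions are new.

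## II. Methodology

### A. Lattice model

Lengths are measured in units of the metal–carbon distance. The ideal sites form the periodic grid $(\mathbb Z/L\mathbb Z)^3$, with $N=L^3$ atoms. Here $L$ is even and exceeds a fixed multiple of the interaction range. Sites with even coordinate sum are metal sites, and the rest hold carbon. The metal species $\sigma_y$ are independent and take finitely many values $s$, with concentrations $c_s>0$. The cell is held fixed.

For a displacement field $u$, let $Du(x)$ be the $3\times3$ matrix with columns $u(x+\mathbf e_m)-u(x)$. The energy is $W(\sigma,Du)$, where

$$W(\sigma,g)=\sum_xV_x(\sigma,g).\tag{1}$$

The stress is $S=\partial W/\partial g$, the Hessian is $H=\partial^2W/\partial g^2$, and the force is $-D^*S$. We make three assumptions.

**(A1) Range and symmetry.** Each $V_x$ depends on the species and bonds within a fixed distance of $x$, through a formula that depends only on the sublattice of $x$. The function $W$ is invariant under the rock-salt space group, acting on species and oriented bonds.

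**(A2) Regularity.** The second derivatives of $V_x$ in $g$ are bounded and Lipschitz. Its first derivatives change by at most a fixed constant when $\sigma$ is changed.

**(A3) Stability.** There is $\lambda>0$ such that, for all $L,\sigma,u,v$,

$$\langle Dv,H(\sigma,Du)Dv\rangle\ge\lambda\|Dv\|^2.\tag{2}$$

Many-body terms are allowed, and none of the constants need be small. We write $r$ for the range of $S$ and $H$, and $\Lambda$ for a bound on $\|H\|$. Each $\sigma$ has a unique minimizer with $\sum_xu(x)=0$. From now on $u$ denotes this relaxed field, and $S,H$ without arguments are evaluated at it.

An example is a network of first- and second-neighbor springs that act on the linearized bond stretch. Their stiffnesses may depend on species and stretch, subject to (A2) and a positive lower bound. To check (A3), take a wave $\xi e^{ik\cdot x}$, put $d_m=e^{ik_m}-1$, and choose $m$ with $|d_m|$ maximal. If $|d_i|\ge|d_m|/2$, the spring along $\mathbf e_i$ controls $|\xi_id_m|$. Otherwise the diagonal spring controls $|(\xi_i+\xi_m)d_m|$, and the spring along $\mathbf e_m$ controls $|\xi_md_m|$.

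A real energy surface is not convex at all strains. Assumptions (A2) and (A3) describe a convex continuation beyond the strains of interest. If the true energy agrees with $W$ near $u$, then $u$ is a strict local minimizer of the true energy, up to translation.

**Notation.** The norm $\|\cdot\|$ is the $\ell^2$ norm on the cell, and $\langle\cdot,\cdot\rangle$ is conjugate-linear in its first argument. We set $\|f\|_{\rm rms}^2=N^{-1}\mathbb E\|f\|^2$, and $\|X\|_2^2=\mathbb E|X|^2$ for a random variable. Constants $C$, and those implied by $\lesssim$, do not depend on $L$.

For wave vectors $k\in[-\pi,\pi)^3$ of the cell, let $e_k(x)=e^{ik\cdot x}$ and $\hat f(k)=\sum_xe^{-ik\cdot x}f(x)$. Then $\widehat{Df}=\hat f\otimes d(k)$, and $|d(k)|$ is comparable to $|k|$. A random field is *covariant* if translating $\sigma$ by a vector of the metal sublattice translates the field.

### B. Local graph networks

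A model has *radius $R$ and a global channel of $b$ bits* if its prediction has the form

$$\tilde u(x)=f_x\big(\sigma_{B_R(x)},Z(\sigma)\big).\tag{3}$$

Here $B_R(x)$ is the ball around $x$, the functions $f_x$ are arbitrary, and $Z$ takes at most $2^b$ values. The variable $Z$ may record the composition, the lattice parameter and all globally pooled features of all layers. For $b=0$ the least possible error is

$$\mathcal E(L,R)=\big\|u(x)-\mathbb E[u(x)\mid\sigma_{B_R(x)}]\big\|_{\rm rms}.\tag{4}$$

We use the Hoeffding decomposition [18]. Every function of the species is an orthogonal sum $f=\sum_Af_A$ over sets $A$ of metal sites, with $\mathbb E[f|\sigma_B]=\sum_{A\subset B}f_A$. If $\Delta_yf$ is $f$ minus its average over $\sigma_y$, then $\Delta_yf=\sum_{A\ni y}f_A$. In particular, $\operatorname{Var}f\le\sum_y\|\Delta_yf\|_2^2$.

## III. Results and Discussion

### A. Response to a single substitution

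Fix a species $s$. Let $v^y$ and $j^y$ be the changes in the relaxed displacement and stress when $\sigma_y$ is replaced by $s$. Put $\tau^y=j^y-HDv^y$, with $H$ taken before the replacement. Let $\Gamma=D(D^*HD)^{-1}D^*$, with the inverse taken on fields of zero mean. Then $\|\Gamma\|\le1/\lambda$, and $D^*j^y=0$ gives $Dv^y=-\Gamma\tau^y$.

**Lemma 1.** There is $\alpha>0$ such that, for every $\sigma$, every $\rho\ge0$ and every field $h$,

$$\sum_{x:|x-y|\ge\rho}|\tau^y(x)|\lesssim(1+\rho)^{-\alpha},\qquad \max_x\sum_y|\tau^y(x)|\lesssim1,\tag{5}$$

$$\sum_y\big(|\langle h,Dv^y\rangle|^2+|\langle h,j^y\rangle|^2\big)\lesssim\|h\|^2.\tag{6}$$

*Proof.* Write $v=v^y$. We have $j^y=\bar HDv+f^y$, where $\bar H=\int_0^1H(\sigma,Du+tDv)\,dt$ and $f^y$ is the change in stress due to the replacement at the fixed displacement $u+v$. By (A1) and (A2), $f^y$ is bounded and supported in $B_r(y)$. Testing $D^*j^y=0$ with $v$ gives $\|Dv\|\lesssim1$. Since $H$ is Lipschitz,

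$$|\tau^y(x)|\lesssim\mathbf 1_{|x-y|\le r}+\sum_{|x'-x|\le r}|Dv^y(x')|^2.\tag{7}$$

The operator $\mathcal L=D^*\bar HD$ is symmetric, has finite range and annihilates constants. Take $\rho$ larger than a fixed constant. Let $\chi$ rise linearly from 0 to 1 as $|x-y|$ goes from $\rho$ to $2\rho$, and let $z=v-c$ for a constant vector $c$. Then $\langle\chi^2z,\mathcal Lz\rangle=0$, so

$$\langle\chi z,\mathcal L\chi z\rangle=-\tfrac12\sum_{x,x'}(\chi(x)-\chi(x'))^2\,z(x)\cdot\mathcal L(x,x')z(x').$$

Set $I(\rho)=\sum_{|x-y|>\rho}|Dv|^2$. Equation (2) now gives

$$I(3\rho)\lesssim\rho^{-2}\sum_{\rho/2<|x-y|<3\rho}|v-c|^2.\tag{8}$$

For $\rho\le L/10$, the Poincaré inequality on the annulus yields $I(4\rho)\le C[I(\rho/4)-I(4\rho)]$. Hence $I(4\rho)\le\frac C{C+1}I(\rho/4)$. Iteration and monotonicity give $I(\rho)\lesssim(1+\rho)^{-\alpha}$ for all $\rho$. With (7), this proves the first bound in (5).

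Let $\mathsf T$ be the matrix whose columns are the $\tau^y$, and let $m=\max_x\sum_y|\tau^y(x)|$. The matrix with columns $Dv^y$ is $-\Gamma\mathsf T$. Its rows have norm at most $\|\mathsf T\|/\lambda$, so (7) gives

$$m\lesssim1+\|\mathsf T\|^2.$$

Split $\mathsf T$ into the entries with $|x-y|<\rho$ and the rest. The Schur test bounds the squared norm of a matrix by its largest absolute row sum times its largest absolute column sum. Applied to the two parts, it gives

$$\|\mathsf T\|^2\lesssim\rho^3+\rho^{-\alpha}m.$$

For a sufficiently large fixed $\rho$, these two inequalities imply $m\lesssim1$ and $\|\mathsf T\|\lesssim1$. The matrices $-\Gamma\mathsf T$ and $(1-H\Gamma)\mathsf T$ are therefore bounded, which is (6). ∎

Define

$$w=\Delta_0u,\qquad j=\Delta_0S,\qquad\tau=j-HDw.$$

These are the averages of $-v^0,-j^0,-\tau^0$ over $s$ with weights $c_s$. For a covariant field $f$, take $h=e_kf$ in (6). All $N/2$ terms have the same expectation, so

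$$\|\langle e_kf,Dw\rangle\|_2+\|\langle e_kf,j\rangle\|_2\lesssim\|f\|_{\rm rms}.\tag{9}$$

The same bound holds for each $v^0$.

**Lemma 2.** For $k\ne0$ and $R\ge1$,

$$\mathbb E|\hat w(k)|^2\lesssim|k|^{-2},\qquad\mathbb E|\hat u(k)|^2\lesssim N|k|^{-2},\tag{10}$$

$$\mathbb E\sum_{|x|>R}|w(x)|^2\lesssim R^{-1},\qquad\mathbb E\sum_{|x|>R}|Dw(x)|^2\lesssim R^{-3}.\tag{11}$$

*Proof.* Constant $f$ in (9) gives the first bound, for $w$ and for $v=v^0$. Inversion through any site shows that $\mathbb Eu=0$. The second bound then follows from the variance inequality of Sec. II B.

Let $t(R)=\mathbb E\sum_{|x|>R}|v|^2$, which is bounded by Parseval's identity. We may assume $R\le L$. Let $v_\ell$ be the moving average of $v$ over cubes of side $\ell\le R/10$. The averaging kernel has squared norm $\ell^{-3}$. Splitting Parseval's sum at $|k|=1/\ell$ therefore gives

$$\mathbb E\|v_\ell\|^2\lesssim N^{-1}\sum_{0<|k|\le1/\ell}|k|^{-2}+\ell^2\ell^{-3}\lesssim\ell^{-1}.$$

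Also $\sum_{|x|>R}|v-v_\ell|^2\lesssim\ell^2I(R/2)$. Using (8) with $c=0$, we obtain for large $R$

$$t(R)\le C\ell^{-1}+C(\ell/R)^2\,t(R/12).$$

Choose $\ell$ to be a small fixed fraction of $R$, so that the last coefficient is at most $1/24$. Then $Rt(R)\le C'+\frac12(R/12)\,t(R/12)$, and so $t(R)\lesssim1/R$. Another use of (8) gives the gradient bound. Averaging over $s$ finishes the proof. ∎

### B. Multiscale model architecture

The model has $J$ length scales and $T$ identical blocks. We put $\mu=2^{-J}$ and start from $u_0=0$.

#### 1. Edge update block

A local equivariant network reads the species and the current bond vectors $Du_t$, and returns a stress $\tilde S_t$ on each edge. The edge stresses are summed to the nodal force $\tilde F_t=-D^*\tilde S_t$. A local machine-learned force field may supply $\tilde F_t$ instead. This is the only learned part of the model.

#### 2. Message passing block

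Let $U_i$ average over a $3\times3\times3$ stencil of spacing $2^i$, with weights $(\frac14,\frac12,\frac14)$ along each axis. Given a vector field $f$, set $z_J=f$ and $z_i=f+4U_i^2z_{i+1}$. The output is

$$\mathcal Mf=z_0=\sum_{i=0}^J4^i(U_0\cdots U_{i-1})^2f.\tag{12}$$

This takes $2J$ layers. In each, an atom communicates with at most 26 others and stores a fixed number of vectors.

#### 3. Node update block

The positions are updated by

$$u_{t+1}=u_t+\beta\,\mathcal M(\tilde F_t-\mu^2u_t),\qquad\beta=\frac1{81\max(\Lambda,1)}.\tag{13}$$

The fixed weights are scalars and the stencils have cubic symmetry. The model is therefore exactly equivariant under the space group, and under rigid rotation of the crystal together with its axes.

#### 4. Error bound

**Theorem 1.** Assume (A1)–(A3). Suppose that for each $t<T$ the error of the learned force can be written as

$$\tilde F_t+D^*S(\sigma,Du_t)=D^*a_t+a_t',\qquad\|a_t\|_{\rm rms}+2^J\|a_t'\|_{\rm rms}\le\delta.$$

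There is $\theta<1$, depending only on $\lambda$ and $\Lambda$, such that for all $L,J,T$,

$$\|u_T-u\|_{\rm rms}\lesssim2^{-J/2}+2^J(\theta^T+\delta),\qquad\|Du_T-Du\|_{\rm rms}\lesssim2^{-3J/2}+\theta^T+\delta.\tag{14}$$

Take $2^{-J/2}\approx\varepsilon$ and $\theta^T,\delta\le\varepsilon^3$. The position error is then $O(\varepsilon)$ and the bond error is $O(\varepsilon^3)$. The depth is $O(\log^2(1/\varepsilon))$, and the cost is $O(N\log^2(1/\varepsilon))$ local operations. The force is a function of a fixed neighborhood, so a uniform bound on the error of the learned block controls $\delta$ for every $L$.

*Proof. Step 1: the multiscale operator.* The symbol of $(U_0\cdots U_{i-1})^2$ is

$$m_i(k)=\prod_{l=1}^3\left[\frac{\sin(2^{i-1}k_l)}{2^i\sin(k_l/2)}\right]^4.$$

Let $\kappa=\max_l|k_l|$, so that $4\kappa^2/\pi^2\le|d|^2\le3\kappa^2$. We have $0\le m_i\le\min\{1,(\pi/2^i\kappa)^4\}$. Summing geometric series gives $\sum_i4^im_i\le\min\{\frac43\mu^{-2},\frac83\pi^2\kappa^{-2}\}$.

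For a lower bound, keep the largest $i\le J$ with $2^i\kappa\le\pi$. That term has $m_i\ge(2/\pi)^{12}$ and $4^i\ge\min\{\mu^{-2},|d|^{-2}\}$. Thus

$$(2/\pi)^{12}(\mu^2+D^*D)^{-1}\le\mathcal M\le81(\mu^2+D^*D)^{-1}.\tag{15}$$

*Step 2: contraction.* Put $\|f\|_\mu^2=\mu^2\|f\|^2+\|Df\|^2$. By (15), this norm is uniformly equivalent to $\|\mathcal M^{-1/2}f\|$.

With exact forces, the update multiplies the difference of two inputs by $1-\beta\mathcal M(\mu^2+D^*\bar HD)$, where $\bar H$ is the Hessian averaged along the segment between them. By (2) and (15), the update contracts $\|\mathcal M^{-1/2}\cdot\|$ by the factor

$$\theta=1-\beta(2/\pi)^{12}\min(\lambda,1).$$

Its fixed point $u^\mu$ solves $\mu^2u^\mu+D^*S(\sigma,Du^\mu)=0$. Testing with $u^\mu$ gives $\|u^\mu\|_\mu\lesssim\sqrt N$. The force error adds at most $C(\|a_t\|+\mu^{-1}\|a_t'\|)$ in each block. Summing over the blocks,

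$$\big(N^{-1}\mathbb E\|u_T-u^\mu\|_\mu^2\big)^{1/2}\lesssim\theta^T+\delta.$$

*Step 3: screening error.* The difference $z=u-u^\mu$ satisfies $(\mu^2+D^*\bar HD)z=\mu^2u$ for another averaged Hessian. Testing with $z$ gives $\|z\|_\mu\lesssim\mu^2\|(\mu^2+D^*D)^{-1/2}u\|$. By (10),

$$N^{-1}\mathbb E\|z\|_\mu^2\lesssim\frac{\mu^4}N\sum_{k\ne0}\frac1{|k|^2(\mu^2+|k|^2)}\lesssim\mu^3.$$

Add this estimate to that of Step 2, and use $\|f\|\le\mu^{-1}\|f\|_\mu$ and $\|Df\|\le\|f\|_\mu$. ∎

### C. Error floor of local models

For a constant matrix $F$, the field $\psi_F=F-\Gamma HF$ is the internally relaxed response to the applied strain $F$. It satisfies $D^*H\psi_F=0$. Let $S_{\rm tot}=\sum_xS(x)$. We show below that the following limits exist as $L\to\infty$, the first in mean square:

$$\mathsf CF=\lim\frac1N\sum_x(H\psi_F)(x),\qquad Q=\lim\frac2N\operatorname{Cov}(S_{\rm tot}),$$

$$p_s\mathbf 1=\lim\big(\mathbb E[S_{\rm tot}|\sigma_0=s]-\mathbb ES_{\rm tot}\big).$$

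Thus $\mathsf C$ is the elastic tensor, $Q$ is the stress covariance per metal atom, and $p_s$ is the mean elastic dipole of species $s$. The dipole is a multiple of the identity $\mathbf 1$ by cubic symmetry. We write $\operatorname{Var}p=\sum_sc_sp_s^2$.

Define $A(k)\xi=\mathsf C(\xi\otimes k)k$. Let $G$ be the continuum Green's function, with Fourier transform $A(k)^{-1}$, and put $(\mathcal G(X)P)_i=\partial_mG_{il}(X)P_{lm}$. Repeated indices are summed. Let $M$ be the average of $n\cdot A(n)n$ over unit vectors $n$.

**Theorem 2.** Assume (A1)–(A3).

(a) We have $\mathcal E(L,R)^2\lesssim1/R$ for all $L$ and $R\ge1$. As $R\to\infty$ and $L/R\to\infty$,

$$R\,\mathcal E(L,R)^2\to K=\frac12\int_{|X|>1}\partial_mG_{il}\,\partial_{m'}G_{il'}\,Q_{lm,l'm'}\,dX,\tag{16}$$

and

$$K\ge\frac{\operatorname{Var}p}{8\pi M^2}.\tag{17}$$

(b) For fixed $R$, the limit $\mathcal E(\infty,R)$ exists. Any sequence of models (3) with $b=o(N)$ satisfies $\liminf_{L\to\infty}\|\tilde u-u\|_{\rm rms}\ge\mathcal E(\infty,R)$.

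(c) Suppose $\operatorname{Var}p>0$. Let each prediction $\tilde u(x)$ depend on at most $n$ sites, which may be chosen arbitrarily but independently of $\sigma$. Then $\|\tilde u-u\|_{\rm rms}^2\gtrsim n^{-1/3}$ whenever $L\ge Cn^{1/3}$.

#### 1. Elastic constants

A *local rule* is a covariant field determined by the species within a fixed distance, through a formula independent of $L$. Local rules take finitely many values and are bounded. Call a family of covariant fields $f$ *quasi-local* if for every $\epsilon>0$ some local rule $f'$ satisfies $\limsup_L\|f-f'\|_{\rm rms}\le\epsilon$. Theorem 1 with exact forces shows that $u$ is quasi-local. By (A2), so are $S$ and the entries of $H$.

The class is closed under sums, under limits that are uniform in $L$, and under multiplication by uniformly bounded members. By the law of large numbers for local rules, the spatial mean of any member converges in mean square to a constant.

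Let $\Pi$ be the orthogonal projection onto gradient fields. Its symbol $\Pi(q)$ projects onto the matrices $\xi\otimes d(q)$, and is bounded and continuous for $q\neq0$. Put $\Pi_k=e_{-k}\Pi e_k$, which has symbol $\Pi(q+k)$. In Lemmas 3 and 4, limits involving $k$ are taken as $L\to\infty$ and $k\to0$ jointly.

**Lemma 3.** If $f$ is quasi-local, so is $\Pi f$. If its spatial mean also tends to zero, then $\|(\Pi_k-\Pi)f\|_{\rm rms}\to0$. The tensor $\mathsf C$ exists and is symmetric, and $A(n)\ge\lambda$ for unit vectors $n$.

*Proof.* For the first two claims it suffices to treat local rules, with zero spatial mean in expectation for the second claim. The expectation of a rule has Fourier components only at $0$ and $(\pi,\pi,\pi)$. Its image under $\Pi$ is therefore a rule, and the symbol is continuous at $(\pi,\pi,\pi)$.

The centered part $f^\circ$ has finite-range correlations, so $\mathbb E|\hat f^\circ(q)|^2\le C_fN$. Approximating $\Pi(q)$ in $L^2(dq)$ by trigonometric polynomials now proves the first claim. The second follows from $N^{-1}\sum_q|\Pi(q+k)-\Pi(q)|^2\to0$.

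The series $\Gamma=\Lambda^{-1}\sum_{i\ge0}(1-\Pi H/\Lambda)^i\Pi$ converges in norm, uniformly in $L$ and $\sigma$. Hence $\psi_F$ is quasi-local and $\mathsf C$ exists. It is symmetric because $F':\mathsf CF=\lim N^{-1}\mathbb E\langle\psi_{F'},H\psi_F\rangle$.

Finally, take $F=\xi\otimes n$ and $k/|k|\to n$. Then $\Pi(k)F\to F$, and $\psi_F-F$ is a gradient. So $e_k\psi_F$ differs from the gradient $\Pi(e_k\psi_F)$ by $o(1)$ in rms norm. Apply (2) to this gradient. Since $\|e_{-k}He_k-H\|\lesssim|k|$ and $\|\psi_F\|_{\rm rms}\ge|F|$, we obtain $F:\mathsf CF\ge\lambda|F|^2$. ∎

#### 2. Far field of a substitution

Define the random dipole $P=\Delta_0S_{\rm tot}=\sum_xj(x)$. By (9), $\|P\|_2\lesssim1$.

**Lemma 4.**

(i) For every $\epsilon>0$ there is a function $P'=\Delta_0P'$ of finitely many species, independent of $L$, with $\limsup_L\|P-P'\|_2\le\epsilon$.

(ii) $|k|\,\|\hat w(k)-iA(k)^{-1}Pk\|_2\to0$ for $k\ne0$.

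(iii) As $R\to\infty$ and $L/R\to\infty$, with sites represented in $[-L/2,L/2)^3$,

$$R\,\mathbb E\sum_{|x|>R}|w(x)-\mathcal G(x)P|^2\to0.\tag{18}$$

*Proof.* Fix a real $F$ and write $\psi=\psi_F$. Since $\psi-F$ is a gradient and $D^*j=D^*H\psi=0$,

$$F:P=\langle\psi,j\rangle=\langle\psi,\tau\rangle.\tag{19}$$

Covariance and the second bound in (5) give

$$\mathbb E\sum_x|\psi(x)|^2|\tau^0(x)|=\frac2N\,\mathbb E\sum_x|\psi(x)|^2\sum_y|\tau^y(x)|\lesssim1.$$

By Cauchy–Schwarz, every deterministic scalar function $\chi$ then satisfies

$$\|\langle\chi\psi,\tau\rangle\|_2^2\lesssim\sup_\sigma\sum_x|\chi(x)|^2|\tau(x)|.\tag{20}$$

(i) By (20) and (5), restricting the sum in (19) to $|x|\le\rho$ causes an error $O(\rho^{-\alpha/2})$. In each remaining term, $\tau(x)=\Delta_0S(x)-(H\Delta_0Du)(x)$ is bounded. Both it and $\psi(x)$ are approximable by local functions independent of $L$, because $u,S,H,\psi$ are quasi-local. Apply the contraction $\Delta_0$ to the resulting approximation of $P$.

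(ii) Put $f_1=H\psi-\mathsf CF$, $f_2=(e_{-k}He_k-H)\psi$ and $f_3=\psi-F$. Substituting $j=HDw+\tau$ gives the exact identity

$$F:\hat j(k)=\mathsf CF:\widehat{Dw}(k)+\langle e_k\psi,\tau\rangle+\langle e_k(f_1+f_2),Dw\rangle-\langle e_kf_3,j\rangle.$$

We have $\Pi Dw=Dw$ and $\Pi f_1=0$, so $f_1$ may be replaced by $(\Pi_k-\Pi)f_1$. Similarly, $\Pi j=0$ and $\Pi f_3=f_3$, so $f_3$ may be replaced by $(\Pi-\Pi_k)f_3$. Both replacements tend to zero in rms norm by Lemma 3, and $\|f_2\|_{\rm rms}\lesssim|k|$. By (9), the last two terms of the identity tend to zero in mean square.

Next use (20) with $\chi=e_k-1$. Its right side is $O(|k|^2\rho^2+\rho^{-\alpha})$ for every $\rho\geq1$. With (19), this gives $\langle e_k\psi,\tau\rangle=F:P+o(1)$. Consequently

$$\hat j(k)=\mathsf C\big(\hat w(k)\otimes d(k)\big)+P+o(1)$$

in mean square. Force balance reads $\hat j(k)\overline{d(k)}=0$, and $d(k)=ik+O(|k|^2)$. Using (10) and $A(n)\ge\lambda$ to solve for $\hat w$ proves (ii).

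(iii) Interpolate $w$ multilinearly and set $\zeta(X)=R^2w(RX)-\mathcal G(X)P$. The function $\mathcal G$ is smooth away from zero and homogeneous of degree $-2$. On a fixed annulus $\frac12<|X|<\ell$, Eq. (11) bounds $\mathbb E\|\zeta\|_{H^1}^2$.

Let $\phi$ be a smooth test function supported in the annulus. By Parseval's identity and Poisson summation,

$$\int\phi(X)R^2w(RX)\,dX=\frac{R^2}N\sum_{k\ne0}\overline{\hat\phi(Rk)}\,\hat w(k)+o(1)$$

in mean square, where $\hat\phi$ is the continuum transform. The rapid decay of $\hat\phi$ and (10) allow us to insert (ii). What remains is a Riemann sum, of spacing $2\pi R/L$, for $\int\phi\,\mathcal GP$. Thus $\|\int\phi\zeta\|_2\to0$.

Since $H^1$ embeds compactly in $L^2$ on the annulus, for each $\epsilon>0$ there are finitely many test functions with

$$\|\zeta\|_{L^2}\le\epsilon\|\zeta\|_{H^1}+C_\epsilon\sum_i\Big|\int\phi_i\zeta\Big|.$$

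Hence $\mathbb E\|\zeta\|_{L^2}^2\to0$. This proves (18) for the sites with $R<|x|<\ell R/2$. By (11), the remaining sites contribute $O(1/\ell)$. Let $\ell\to\infty$. ∎

#### 3. Proof of Theorem 2

(a) Let $\Theta_B$ multiply the Hoeffding component $f_A$ by $|A\setminus B|^{-1/2}$ if $A\not\subset B$, and by zero otherwise. It is a contraction, and orthogonality gives

$$\|f-\mathbb E[f|\sigma_B]\|_2^2=\sum_{y\notin B}\|\Theta_B\Delta_yf\|_2^2.$$

Apply this to $u(x)$ and to linear combinations of the entries of $S_{\rm tot}$. By covariance,

$$\mathcal E(L,R)^2=\frac12\sum_{|x|>R}\|\Theta_{B_R(x)}w(x)\|_2^2,\qquad\frac2N\operatorname{Cov}(S_{\rm tot})=\mathbb E[\Theta_\emptyset P\otimes\Theta_\emptyset P].\tag{21}$$

The bound $\mathcal E^2\lesssim1/R$ follows from (11). Lemma 4(i) shows that $Q$ exists, and also that $p_s\mathbf 1=\lim\mathbb E[P|\sigma_0=s]$ exists.

In the first sum of (21), replace $w(x)$ by $\mathcal G(x)P$, and then $P$ by $P'$. By Lemma 4, this changes $\sqrt R\,\mathcal E$ by $o(1)+O(\epsilon)$. Suppose $P'$ depends on the sites in $B_\rho(0)$. For $|x|>R+\rho$ we have $\Theta_{B_R(x)}P'=\Theta_\emptyset P'$, while the intervening shell contributes $O(\rho/R^2)$ to $\mathcal E^2$. The remaining sum, multiplied by $R$, converges to (16) with $Q$ replaced by $\mathbb E[\Theta_\emptyset P'\otimes\Theta_\emptyset P']$. Letting $\epsilon\to0$ proves (16).

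Keeping only the component $A=\{0\}$ of $P$ gives $Q\ge(\operatorname{Var}p)\,\mathbf 1\otimes\mathbf 1$. Therefore

$$K\ge\tfrac12\operatorname{Var}p\int_{|X|>1}|\mathcal G\mathbf 1|^2\,dX.$$

Let $\Phi$ be the flux of the vector field $\mathcal G\mathbf 1$ through the unit sphere. Pair this field with $\nabla\phi$, where $\phi$ is a radial test function with $\phi(0)=1$. In real space the result is $-\Phi$. In Fourier space it is the spherical average of $n\cdot A(n)^{-1}n$.

Since $n\cdot A(n)^{-1}n\ge1/(n\cdot A(n)n)$, Jensen's inequality gives $|\Phi|\ge1/M$. By homogeneity and Cauchy–Schwarz, the integral is at least $\Phi^2/4\pi$. This proves (17).

(b) Choose a local rule $u'$ of radius $R'\ge R$ with $\limsup_L\|u-u'\|_{\rm rms}\le\epsilon$ and $|u'|\le m$. Let $\mathcal E'$ be the quantity (4) for $u'$. It is independent of $L$ for large $L$, and $|\mathcal E'-\mathcal E(L,R)|\le\|u-u'\|_{\rm rms}$. Hence $\mathcal E(\infty,R)$ exists.

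Project $\tilde u(x)$ onto the ball of radius $m$. This does not increase its distance from $u'(x)$. Order the metal sites. Independence and the chain rule for mutual information $\mathcal I$ give

$$\mathcal I(\sigma_B;Z)\le\sum_{y\in B}\mathcal I(\sigma_y;Z\mid\sigma_{<y}).$$

Summing over all balls of radius $R'$ yields $\sum_x\mathcal I(\sigma_{B_{R'}(x)};Z)\le|B_{R'}|\,b\ln2$. By Pinsker's inequality, the joint law of $\sigma_{B_{R'}(x)}$ and $Z$ is, on average over $x$, within total variation $(|B_{R'}|b/N)^{1/2}$ of the product law. Under the product law, $Z$ cannot improve the prediction of $u'(x)$. The squared loss is at most $4m^2$, so

$$\|\tilde u-u'\|_{\rm rms}^2\ge\mathcal E'^2-4m^2(|B_{R'}|b/N)^{1/2}.$$

Let $L\to\infty$ and then $\epsilon\to0$.

(c) Put $\gamma(z)=\|\mathbb E[w(z)|\sigma_0]\|_2^2$. By orthogonality, the mean-square error at $x$ is at least the sum of $\gamma(x-y)$ over the metal sites $y$ that are not read. Taking conditional expectations in (18) gives

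$$\sum_{|z|>R}\Big(\sqrt{\gamma(z)}-\sqrt{\operatorname{Var}p}\,|\mathcal G(z)\mathbf 1|\Big)^2=o(1/R).$$

Thus $\sum_{|z|>R}\gamma(z)\gtrsim1/R$, while any $n$ terms of this sum total at most $CnR^{-4}+o(1/R)$. Average over $x$, and take $R$ to be a sufficiently large fixed multiple of $n^{1/3}$. ∎

### D. Comparison with existing models

The condition $\operatorname{Var}p>0$ expresses size mismatch. In the spring example, take harmonic springs with species-independent stiffness $k_0$ and metal–carbon rest lengths $\ell_s$. Then $p_s=-2k_0(\ell_s-\sum_{s'}c_{s'}\ell_{s'})$, so any difference in rest length suffices.

For a stress-free crystal with bulk modulus $B>0$, the misfit strain of species $s$ is $\eta_s=-p_s/6B$. In physical units, with volume $\Omega$ per formula unit, (16) and (17) give

$$\mathcal E^2\ge(1-o(1))\,\frac{\Omega}{4\pi R}\left(\frac{3B}M\right)^2\sum_sc_s\eta_s^2.\tag{22}$$

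For ordinary cubic elasticity, $M=(3C_{11}+2C_{12}+4C_{44})/5$. As an illustration, take $\Omega=23$ Å$^3$, $3B/M=1.5$ and a root-mean-square misfit of 4%. The leading term of (22) falls to $(0.01\ \text{Å})^2$ only at $R\approx65$ Å.

The EGAT of Ref. [2] has the form (3). Its three blocks give $R\le3\sqrt3$ metal–carbon distances, even if corner contacts of the Voronoi cells count as edges, and its concentration features belong to $Z$. A 64-atom cell is too small to test the large-cell floor.

HotRelax [5] and E³Relax-H² [4] also have the form (3), provided their neighbor lists stay within a bounded distance on the ideal lattice and their global features have finite precision. So does a fixed number of gradient or conjugate-gradient steps with a local force field. When $K>0$, each of these has a positive error floor in large cells, whatever its width and training data. Reaching error $\varepsilon$ requires a receptive radius of at least $(1-o(1))K\varepsilon^{-2}$, and hence depth of order $\varepsilon^{-2}$ at fixed cutoff.

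Theorem 1 reduces this depth to $O(\log^2(1/\varepsilon))$. A network of bounded degree reads at most exponentially many sites in its depth. Theorem 2(c) therefore requires depth of order $\log(1/\varepsilon)$ on any such fixed graph, so our model is optimal up to one logarithmic factor.

The floor in Theorem 2(b) does not apply to methods that transmit an extensive amount of nonlocal information. These include the reconstruction stage of DeepRelax [3], preconditioned optimizers [12], and Ewald layers at fixed resolution [15].

## IV. Conclusion

For stable finite-range models of random rock-salt carbides, we have determined the accuracy that local graph networks can reach. Their optimal mean-square error is asymptotically $K/R$, with $K$ fixed by macroscopic properties, and global features with $o(N)$ bits do not improve it. A multiscale model with one learned local block attains any prescribed accuracy at polylogarithmic depth, with the same guarantee in every cell.

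The improvement over Ref. [2] and its successors is in provable accuracy and depth. We have not trained the model and do not claim a lower measured error on their datasets. The guarantee is conditional on the accuracy of the force block, and its constants have not been optimized. Short-range order, cell relaxation, unstable phonons and long-range electronic interactions lie outside our assumptions.

## V. Data availability

No data or code were generated for this work.
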